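# The one-pass approximation threshold for enclosing cylinders and flats is √2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the thinnest cylinder enclosing a high-dimensional point stream can be approximated in small space. The best known factor was 5+ε, due to Chan. We give a deterministic one-pass (√2+ε)-approximation that stores O_ε(log(dΔ)) points of {−Δ,…,Δ}^d. We also show that every factor below √2 requires Ω(n) bits, even with randomization and in dimension O(log n). The same threshold holds for fitting k flats of dimension q, for all fixed k, q ≥ 1. For Euclidean k-center we obtain the factor √2+ε in space polynomial in k.

## 1. Introduction

A *q-flat* is an affine subspace of dimension at most q. For a finite set P ⊂ ℝ^d and a family 𝓕 of k q-flats, put

$$\operatorname{cost}(P,\mathcal F)=\max_{p\in P}\min_{F\in\mathcal F}d(p,F),\qquad \operatorname{opt}(P)=\min_{\mathcal F}\operatorname{cost}(P,\mathcal F).$$

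The case k = q = 1 is the minimum enclosing cylinder, k = 1 is the outer radius problem, and q = 0 is k-center.

The n points arrive in one pass. An *a-approximation* reports a family 𝓕 and a radius r with cost(P,𝓕) ≤ r ≤ a·opt(P). An *a-coreset* is a subset K ⊆ P such that cost(P,𝓕) ≤ a·cost(K,𝓕) for **every** 𝓕. Unless stated otherwise, P ⊆ {−Δ,…,Δ}^d, and we write Λ = log₂(2dΔ).

### Previous results

With space exponential in d, the factor 1+ε is achievable for one flat [1]. The question is which factor is achievable with space polynomial in d and log Δ. The best results I know are the following.

* **One ball.** Agarwal and Sharathkumar [2] proved a lower bound of (1+√2)/2 ≈ 1.207. Chan and Pathak [7] showed that the algorithm of [2] achieves 1.22. A recent preprint [20] closes this gap.
* **One cylinder.** Chan [6] achieved 5+ε with O(d) words. I know of no lower bound beyond those for balls.
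* **One q-flat.** Esfandiari, Kacham, Mirrokni, Woodruff and Zhong [11] achieved O(√q log(nκ)) with O(q log²(nκ)) points, where κ is a condition number. Their lower bound shows that constant-distortion coresets need space exponential in q.
* **Several flats.** For integer points, Edwards and Varadarajan [10] gave offline coresets in fixed dimension. Tukan et al. [22] gave offline coresets in high dimension whose distortion grows with q.
* **k-center.** The factor 2+ε is achievable with O_ε(k) points [15, 19]. Kim and Ahn [18] achieved 1.8+ε with space exponential in k.

### New results

**Theorem 1.** Let k ≥ 1, q ≥ 0 and 0 < ε < 1. A deterministic one-pass algorithm maintains a (√2+ε)-coreset of size at most

* (a) 2^{poly(q,1/ε)} Λ, if k = 1;
* (b) (2k)^{k·poly(q,1/ε)} Λ^{k(q+1)}, in general.

For fixed k, q, ε, its space and update time are polynomial in d and log Δ.

For fixed k, q, ε, an offline (1+ε)-approximation can be computed in polynomial time [16]. Applying it to the coreset and rescaling ε gives a one-pass (√2+ε)-approximation. This factor is optimal.

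**Theorem 2.** Fix k ≥ 1, q ≥ 1 and 0 < ε < √2−1. Suppose a randomized one-pass algorithm outputs a number in [opt, (√2−ε)opt] with probability at least 2/3. Then it uses Ω(nε³/(kq)³) bits. This holds already for d = O_{k,q,ε}(log n) and Δ = O_{k,q,ε}(1).

Thus the threshold is exactly √2 for all fixed k, q ≥ 1, and cylinders are strictly harder than balls. Both proofs also apply when the flats must pass through the origin, which for k = 1 is ℓ_∞ subspace approximation.

**Theorem 3.** Fix 0 < ε < 1.

* (a) For k = q = 1 and arbitrary real inputs, a deterministic one-pass algorithm maintains a (2+ε)-coreset in O_ε(d) words.
* (b) For fixed k and q, a randomized one-pass algorithm uses polylog(ndΔ) bits and, with probability at least 2/3, outputs the stream positions of a (√2+ε)-coreset and a number in [opt, (√2+ε)opt].
* (c) For q = 0 and every k, a deterministic one-pass algorithm maintains a (√2+ε)-coreset of size (2k/ε)^{O(1/ε)} Λ, in space polynomial in k, d and log Δ.

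Part (a) improves 5+ε within Chan's own space bound. To my knowledge, part (c) is the first factor below 2 for streaming Euclidean k-center in space polynomial in both k and d. Its running time may be exponential. Finding centers within a factor 1.82 is NP-hard even offline [13].

### Method

Our random projection step (Section 5) uses an idea of Kerber and Raghvendra [17]. A near-optimal flat has a witness in the span of a bounded number of input points. The witness only needs to exist, and there are so few such spans that one random projection preserves them all. They use this to obtain the factor 1+ε in space at least linear in n, and they do not consider sublinear space.

Our witnesses are for the *discarded points* in place of the optimum. We ensure that, however the stored points are later covered by k cylinders, each discarded point has a bounded-size witness inside one cylinder. The witness proves that the point lies in the (√2+ε)-expansion of that cylinder. Its validity depends only on the geometry of one small span. This makes the bounds independent of the ambient dimension up to logarithms, and it lets us select the points after a random projection.

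Several standard devices also appear:

* the Erdős–Rado tree argument from Ramsey theory;
* volume-increasing swaps [3] and doubling [6];
* branching over cluster assignments [4];
* dyadic distance classes [10, 22];
* almost orthogonal vectors [2] and the chained index problem [9] in the lower bound. A multi-stage construction is also used for balls in [20].

In Sections 2–5 we assume ε ≤ 1/20 and prove the bounds with O(ε) in place of ε, with absolute implied constants. Rescaling ε gives the stated results.

## 2. Witnesses

Put

$$\alpha=\sqrt{2+\varepsilon},\qquad s=2q+1+\lceil(2q+4)/\varepsilon\rceil .$$

For a q-flat F, let π be the orthogonal projection onto the orthogonal complement of its direction space. Fix f ∈ F and put φ(x) = π(x−f). Then φ is affine and |φ(x)| = d(x,F).

**Lemma 4.** Let δ > 0, and suppose all squared pairwise distances among y₁,…,y_s, y lie in [δ², (1+1/s)δ²]. Then d(y,F) ≤ α max_i d(y_i,F) for every q-flat F.

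*Proof.* Let c be the centroid of the y_i. We have

$$V:=\frac1s\sum_i|y_i-c|^2=\frac1{2s^2}\sum_{i,j}|y_i-y_j|^2\ge\frac{\delta^2}{2}\Big(1-\frac1s\Big),$$

$$|y-c|^2=\frac1s\sum_i|y-y_i|^2-V\le\frac{\delta^2}{2}\Big(1+\frac3s\Big).$$

The squared-distance matrix of the y_i is δ²(**11**ᵀ−I+E), where the entries of E lie in [0,1/s]. In particular ‖E‖ ≤ 1. With J = I−**11**ᵀ/s, the Gram matrix of the vectors y_i−c is (δ²/2)(J−JEJ), which has norm at most δ². So Σ_i⟨w,y_i−c⟩² ≤ δ² for each unit vector w. Since π removes at most q orthogonal directions,

$$\frac1s\sum_i|\pi(y_i-c)|^2\ge b^2:=\frac{\delta^2}{2}\Big(1-\frac{2q+1}{s}\Big).$$

Let r = max_i d(y_i,F). Averaging |φ(y_i)|² gives r² ≥ |φ(c)|²+b². The choice of s gives (s+3)/(s−2q−1) ≤ 1+ε, so |y−c|² ≤ (1+ε)b². By Cauchy–Schwarz,

$$d(y,F)\le|\varphi(c)|+\sqrt{1+\varepsilon}\;b\le\sqrt{2+\varepsilon}\;r.\qquad\blacksquare$$

Given H ≥ 0 and 0 < η < 1, define the *level* of two vectors of norm at most H by

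$$\operatorname{lev}(y,y')=\begin{cases}\bot&\text{if }|y-y'|\le\eta H,\\[2pt] \big\lfloor\log_{1+1/s}\big(|y-y'|^2/(\eta H)^2\big)\big\rfloor&\text{otherwise.}\end{cases}$$

There are at most B = 1+⌊log_{1+1/s}(4/η²)⌋ levels other than ⊥. Put m = sB.

**Lemma 5.** Let y₁,…,y_m, y have norm at most H, and suppose lev(y_j,y_i) = lev(y,y_i) whenever i < j. Then for every q-flat F,

$$d(y,F)\le\alpha\max_i d(y_i,F)+\eta H.$$

*Proof.* If some lev(y,y_i) is ⊥, use the triangle inequality. Otherwise s indices i share the same value of lev(y,y_i). All pairs among these s vectors and y then have that level, so Lemma 4 applies. ∎

**Lemma 6 (additive sketch).** For a stream Y of vectors, one can maintain a subset Y′ of size 2^{poly(q,1/ε,log(1/η))} such that, for every y ∈ Y and every q-flat F,

$$d(y,F)\le\alpha\operatorname{cost}(Y',F)+\eta\mu,\qquad\text{where }\mu=\max_{y'\in Y}|y'|.$$

*Proof.* Keep a shortest vector seen so far. For each norm class 2^{j−1} < |y| ≤ 2^j, keep a search tree, using levels with parameters H = 2^j and η/2.

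Each tree node holds one vector. A new vector y starts at the root. From a node holding z it moves to the child indexed by lev(y,z). It is stored at the first empty position, unless it has already passed m nodes, in which case it is discarded. The tree has at most (B+1)^m nodes. The m vectors passed by a discarded y satisfy the hypothesis of Lemma 5, and the additive error is (η/2)H ≤ ημ.

Delete class j, and ignore later arrivals in it, once 2^j ≤ ημ/2. Only O(log(2/η)) classes are live at any time. A vector that is zero or belongs to a deleted class is within ημ of the stored shortest vector. ∎

### Frames and cells

A *frame* is an affinely independent sequence a₀,…,a_j with j ≤ q. Write u_l = a_l−a₀. Every x has a unique decomposition

$$x=b(x)+y(x),\qquad b(x)=a_0+\sum_{l=1}^j\lambda_l(x)u_l,\qquad y(x)\perp u_1,\dots,u_j.$$

We call y(x) the *residual*. The *cell* of x is the integer vector (⌊λ_l(x)/ξ⌋)_l, where ξ = ε/(2q+2).

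Suppose the frame lies within distance r of F. Then |πu_l| = |φ(a_l)−φ(a₀)| ≤ 2r. So if x and z are in the same cell,

$$d\big(b(x)+y(z),F\big)\le d(z,F)+2r\|\lambda(x)-\lambda(z)\|_1\le d(z,F)+\varepsilon r.\tag{1}$$

For integer inputs, let R = 2Δ√d, an upper bound on their diameter. The *volume* of a frame is the square root of the Gram determinant of u₁,…,u_j. For a frame of input points this determinant is a positive integer, so the volume lies in [1,R^j]. A distance to an affine hull is a ratio of two such Gram volumes. Hence a nonzero distance from an input point to the affine hull of at most q+1 input points lies in [R^{−q},R].

## 3. One flat

### Proof of Theorem 1(a)

Maintain a frame whose point a₀ is the first input point. Process each point x as follows.

1. If j < q and y(x) ≠ 0, append x to the frame. Otherwise, if replacing some a_l with l ≥ 1 by x more than doubles the volume, make one such replacement. Every change of frame starts a new *epoch*.
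2. Using the current frame, insert y(x) into an additive sketch belonging to the current epoch and the cell of x. Use η = ε/(8q+2), and keep x for as long as the sketch keeps y(x).

Let K consist of the points kept in all sketches. Fix a q-flat F and let r = cost(P,F).

**Claim.** Suppose a frame consists of points of P, and x ∈ P triggers neither rule of step 1. Then

$$|\lambda_l(x)|\le2\ \text{ for all }l,\qquad |y(x)|\le(8q+2)r.\tag{2}$$

*Proof.* Write λ = λ(x) and y = y(x). Let w_l be the distance from u_l to the span of the other frame vectors. Replacing a_l by x multiplies the squared volume by λ_l²+|y|²/w_l². This is at most 4, so |λ_l| ≤ 2 and w_l ≥ |y|/2.

Suppose y ≠ 0, so that j = q. Choose γ = (γ₀,…,γ_q) with ‖γ‖₁ = 1 such that

$$v=\gamma_0(x-a_0)+\sum_{l\ge1}\gamma_lu_l=\gamma_0y+\sum_{l\ge1}(\gamma_l+\gamma_0\lambda_l)u_l$$

is orthogonal to the direction space of F. This is possible because there are q+1 unknowns and at most q equations.

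The first expression gives |v| = |πv| ≤ 2r. The second gives |γ₀| ≤ |v|/|y| and |γ_l+γ₀λ_l| ≤ |v|/w_l ≤ 2|v|/|y|. Hence |γ_l| ≤ 4|v|/|y| for l ≥ 1. Summing, 1 ≤ (4q+1)·2r/|y|. ∎

The claim applies to every point in step 2, including a point that has just entered the frame. Let K_x be the set of points kept by the sketch that received x. Apply Lemma 6 to the translated flat F−b(x), and then use (1) and (2):

$$d(x,F)\le\alpha\big(\operatorname{cost}(K_x,F)+\varepsilon r\big)+\varepsilon r\le\alpha\operatorname{cost}(K_x,F)+3\varepsilon r.\tag{3}$$

Maximizing over x gives cost(P,F) ≤ α·cost(K,F)/(1−3ε).

For each frame size j, the volume can double at most j log₂R times. So there are O((q+1)²Λ) epochs. By (2), each uses at most (4/ξ+2)^q cells. Lemma 6 now gives the size bound. ∎

### Proof of Theorem 3(a)

Let q = 1. Each new epoch more than doubles the length of the frame vector u = a₁−a₀. Say that an epoch with frame vector u′ *expires* once |u′| ≤ ε|u|/4. For the initial epoch take u′ = 0. Only O(log(1/ε)) epochs are unexpired at any time.

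When an epoch expires, take each point z that it has kept and compute y(z) in the current frame. Insert this residual, with z attached, into one *global* additive sketch with η = ε/10. Then delete the epoch. The total storage is O_ε(1) vectors. Let K be the set of points kept by the global sketch and the unexpired epochs.

Fix a line F and let r = cost(P,F). A transferred point z satisfies |z−a₀| ≤ 2|u′| ≤ ε|u|/2 at the time of transfer. So (2) gives |y(z)| ≤ 10r. Also |λ₁(z)| ≤ ε/2, whence

$$|d(a_0+y(z),F)-d(z,F)|\le\varepsilon r.$$

Lemma 6, applied to the global sketch and the flat F−a₀, therefore gives d(z,F) ≤ α·cost(K,F)+4εr.

For a point x of an expired epoch, (3) holds with K_x taken at the time of expiry. Combining the two bounds, every input point is within α²·cost(K,F)+11εr of F. Thus r ≤ (2+ε)cost(K,F)/(1−11ε). Integrality was not used. ∎

## 4. Several flats

With several flats, the frame and the rest of a witness must lie near the same flat. We therefore make the frame part of the witness.

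Put Γ = 4·3^{q+1} and η = ε/Γ. Take B and m as in Lemma 5, and let M = q+1+m.

For a sequence Z = (z₀,…,z_i), define a *label* τ_Z(x) as follows. When i ≥ q, cells and residuals refer to the frame formed by the longest affinely independent prefix of z₀,…,z_q.

* If Z is empty, the label is constant.
* If 0 ≤ i ≤ q, the label is ⌈log₂ d(x, aff Z)⌉, with value −∞ for distance zero. If i = q, the label also includes the cell of x.
* If i > q, the label is lev(y(x),y(z_i)), with H = 2|y(z_{q+1})|.

Say that Z *resembles* p if

$$\tau_{(z_0,\dots,z_{l-1})}(z_{l'})=\tau_{(z_0,\dots,z_{l-1})}(p)\qquad\text{for all }1\le l\le l'\le i.$$

Part (b) of the next lemma uses only labels of the second kind. It shows that levels are needed only for residuals of norm at most H.

**Lemma 7.** Suppose Z = (z₀,…,z_i) resembles p. Let F be a q-flat in any Euclidean space containing these points, and let r = cost(Z,F).

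* (a) If i ≥ q, then ‖λ(p)‖₁ ≤ 3^q.
* (b) If i > q, then p, z_{q+1},…,z_i lie in one cell and have residuals of norm at most H. Moreover H ≤ Γr.
* (c) If Z has M points, then d(p,F) ≤ (α+3ε)r.

*Proof.* Write h_l(x) = d(x, aff(z₀,…,z_{l−1})) and g_l = h_l(z_l). For l ≤ min(i,q+1), resemblance gives

$$h_l(x)\le2g_l\qquad\text{for }x\in\{z_l,\dots,z_i,p\}.\tag{4}$$

Take an affinely independent prefix z₀,…,z_t with t ≤ q+1, and let U have columns z_l−z₀ for 1 ≤ l ≤ t. Gram–Schmidt gives U = QDT, where Q has orthonormal columns e_l, D = diag(g_l), and T is upper triangular with unit diagonal.

Since |⟨e_l,x−z₀⟩| ≤ h_l(x), inequality (4) bounds every entry of T by 2 in absolute value. For any γ ∈ ℝ^t, back substitution gives |γ_l| ≤ 3^{t−l}‖Tγ‖_∞. Therefore

$$\|\gamma\|_1\le\tfrac12\,3^t\,\|T\gamma\|_\infty.\tag{5}$$

(a) Take the prefix to be the frame. By (4), the entries of Tλ(p) = D^{−1}Qᵀ(p−z₀) are at most 2 in absolute value. Apply (5).

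(b) The cells agree by resemblance. If the frame z₀,…,z_j has j < q, then g_{j+1} = 0. By (4), all the residuals vanish and H = 0.

If j = q, then |y(x)| = h_{q+1}(x) and H = 2g_{q+1}, so (4) bounds the residuals. It remains to bound H when H > 0. Take t = q+1, and choose γ with ‖γ‖₁ = 1 and Uγ orthogonal to the direction space of F. Then |Uγ| = |πUγ| ≤ 2r. Also g_{q+1} ≤ h_l(z_{q+1}) ≤ 2g_l for all l ≤ q+1. By (5),

$$2r\ge|DT\gamma|\ge\tfrac12g_{q+1}\|T\gamma\|_\infty\ge g_{q+1}/3^{q+1}.$$

Hence H ≤ Γr.

(c) The residuals of z_{q+1},…,z_{q+m} and p satisfy the hypothesis of Lemma 5. Apply it to F−b(p) and use (1). This gives d(p,F) ≤ α(1+ε)r+ηH ≤ (α+3ε)r. ∎

### Proof of Theorem 1(b)

**Algorithm.** Maintain a tree whose nodes carry k sequences (Z₁,…,Z_k). All sequences are empty at the root. A node is *terminal* if one of its sequences has length M.

Each input point p is sent to the root. At a terminal node nothing happens. At a nonterminal node v, compute the *key* (τ_{Z₁}(p),…,τ_{Z_k}(p)).

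* If the key is new at v, store p as its *representative* at v, and add p to K.
* Otherwise let z be its representative. For **each** i ∈ [k], send p to the child indexed by (key, i). That child carries the sequences of v, with z appended to Z_i.

**Invariant.** If p reaches a node, each sequence at that node resembles p.

To see this, consider a step that appends z to Z_i. Both z and p reached v, so they have the same keys at all ancestors of v. They also have the same key at v. Every prefix of Z_i, including Z_i itself, is the i-th sequence at one of these nodes. So z and p have the same label with respect to every such prefix, and the invariant follows by induction.

**Correctness.** Suppose every point of K is within distance r of one of F₁,…,F_k, and let p be a point that was never stored. Follow p from the root. At each nonterminal node, its key already has a representative z ∈ K. Choose i with d(z,F_i) ≤ r and move to the child (key, i).

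We end at a terminal node. There some Z_i has length M, resembles p, and lies within r of F_i. Lemma 7(c) gives d(p,F_i) ≤ (α+3ε)r.

**Size.** Let N_l bound the number of labels τ_Z(p), for a fixed Z of length l, over the input points p that Z resembles. A dyadic distance takes O((q+1)Λ) values. Lemma 7(a) allows at most (2·3^q/ξ+2)^q cells, and Lemma 7(b) allows at most B+1 levels. Hence

$$\prod_{l<M}N_l\le2^{\operatorname{poly}(q,1/\varepsilon)}\Lambda^{q+1}.$$

Fix the string of indices i used along a path to a nonterminal node. There are at most (k+1)^{kM} such strings. After a step with index i, only the i-th coordinate of the key can differ from the key at the parent. It has at most N_{|Z_i|} possible values. Each pair (i,|Z_i|) arises in this way at most once along the path. So the number of pairs (node, key) is at most

$$(k+1)^{kM}\Big(\prod_{l<M}N_l\Big)^k.$$

This bounds |K| and, up to a factor O(k), the size of the tree. All tests here and in Section 3 use only coordinates and squared distances. For integer inputs they can be done exactly in rational arithmetic. ∎

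## 5. Selecting the points after a random projection

We prove Theorem 3(b), assuming that an upper bound on n is known.

We use the following form of the Johnson–Lindenstrauss lemma [8, Theorem 2.2]. Let Π be a t×d random sign matrix with t = Θ(ε^{−2}log(1/δ)) and Θ(log(1/δ))-wise independent entries, for suitable constants. Then each fixed unit vector x satisfies ||Πx|²/t−1| ≤ ε/2 with probability at least 1−δ.

The unit sphere of an a-dimensional subspace has a 1/4-net of size at most 9^a. If the estimate holds on this net, then Π/√t preserves all lengths in the subspace within 1±ε.

As in [17], take a union bound over the linear spans of all sets of at most M+1 input points. With t = O(ε^{−2}M log n), all these spans are preserved with probability at least 9/10. Assume this event.

Run the algorithm of Section 4 on the points Πx, and record the stream positions of those stored. Their coordinates are integers bounded by dΔ. The seed and the tree together take polylog(ndΔ) bits.

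Let K be the corresponding set of **original** points. We show that K is a coreset in ℝ^d. Suppose F₁,…,F_k ⊂ ℝ^d are within r of K, and let p be unstored. Follow Πp down the tree, choosing each index i according to the original point. We obtain a sequence Z of M original points, all within r of one flat F, such that ΠZ resembles Πp.

Let V be the linear span of Z ∪ {p}. Define A: ℝ^d → ℝ^t ⊕ V^⊥ by

$$A(v+w)=(\Pi v,\ \sqrt t\,w),\qquad v\in V,\ w\in V^\perp .$$

The map A/√t preserves **all** lengths within 1±ε, and A agrees with Π on Z ∪ {p}. Lemma 7(c) holds in any ambient space, so it applies to the flat AF. Therefore

$$(1-\varepsilon)\,d(p,F)\le d(Ap,AF)/\sqrt t\le(\alpha+3\varepsilon)(1+\varepsilon)\,r.$$

So K is a (√2+O(ε))-coreset.

To estimate opt(P), let N be the a priori bound on |K|. Take an independent sign matrix Π′ with O(N/ε²) rows and O(N)-wise independent entries, and store Π′x for each x ∈ K. With probability at least 9/10, the normalized map preserves lengths in span K within 1±ε.

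Optimal flats for any set may be taken inside its span, since projecting them there does not increase their distance to any point of the set. So the optimum of the normalized image of K is (1±ε)opt(K). Approximating it offline and rescaling gives the required estimate. ∎

## 6. The lower bound

We prove Theorem 2. The stream has phases at geometrically growing scales. The points of a phase are placed around a center, and only the later phases reveal on which side of that center the axis passes.

**Construction.** The letters m and b are reused in this section. Put

$$\eta=\varepsilon/4,\qquad m=\lceil k(q+2)/\eta\rceil,\qquad L=\lceil1/\eta\rceil+1.$$

For large N, let b = ⌈4η^{−2}ln N⌉. By Hoeffding's inequality and a union bound, there are w₁,…,w_N ∈ {±1}^b with ⟨w_a,w_{a′}⟩ ≤ ηb for all a ≠ a′. Work in (ℝ^b)^m, and write w_a^{(i)} for w_a placed in block i.

An instance consists of strings X₁,…,X_m ∈ {0,1}^N and indices σ₁,…,σ_m ∈ [N]. Define

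$$u_i=w^{(i)}_{\sigma_i},\qquad c_i=\sum_{j<i}L^{i-j}u_j .$$

In phase i, for each a ∈ [N], present the point c_i−w_a^{(i)} if X_i(a) = 1, and the origin otherwise. Note that c_i does not depend on σ_i.

The stream has n = mN points in dimension mb, with integer coordinates bounded by L^m. Other values of n are handled by padding with the origin.

Let g = Σ_{j=1}^m L^{−j}u_j. The u_j are orthogonal and have squared norm b, so

$$L^ig=c_i+u_i+e_i,\qquad e_i=\sum_{j>i}L^{i-j}u_j,\qquad|e_i|^2\le\frac b{L^2-1}\le\eta^2b.\tag{6}$$

**Case 0: X_i(σ_i) = 0 for all i.** Every point of phase i is either the origin or differs from L^i g by −(w_a^{(i)}+u_i)−e_i for some a ≠ σ_i. Its squared distance from the line ℝg is thus at most (2+2η+η²)b. Hence

$$\operatorname{opt}\le\sqrt2\,(1+\eta)\sqrt b.$$

**Case 1: X_i(σ_i) = 1 for all i.** The stream contains the points

$$x_i=c_i-u_i=L^ig-2u_i-e_i,\qquad i=1,\dots,m.$$

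Suppose k q-flats have cost r. One of them, F, is within r of at least m/k of the x_i. Let V be the linear span of F ∪ {g}, which has dimension at most q+2.

By orthogonality, the squared lengths of the projections of the u_i onto V sum to at most (q+2)b. So one of the indices i with d(x_i,F) ≤ r satisfies d(u_i,V)² ≥ (1−k(q+2)/m)b ≥ (1−η)b. By (6),

$$r\ge d(x_i,V)\ge2d(u_i,V)-|e_i|\ge(2-3\eta)\sqrt b.$$

The ratio between the bounds in the two cases is at least √2(1−2.5η) > √2−ε. The algorithm therefore distinguishes the cases with probability at least 2/3.

**The cases are hard to distinguish.** Suppose the algorithm has at most 2^S states. For 0 ≤ j ≤ m, define a distribution 𝒟_j in which the pairs (X_i,σ_i) are independent. Each σ_i is uniform. The string X_i is uniform subject to X_i(σ_i) = 1 if i ≤ j, and subject to X_i(σ_i) = 0 if i > j.

Then 𝒟₀ is supported on Case 0 and 𝒟_m on Case 1. So the output distributions under 𝒟₀ and 𝒟_m are at total variation distance at least 1/3.

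Compare 𝒟_{j−1} with 𝒟_j. Condition on the algorithm's random bits and on (X_i,σ_i) for i < j, which have the same law under both. The state ω after phase j is then a function of X_j. The rest of the execution is generated from (ω,σ_j) and fresh independent data, in the same way under both distributions. It suffices to bound the total variation distance θ between the two laws of (ω,σ_j).

Let X and σ be independent and uniform, and let β = X(σ), which is a uniform bit. The two laws are those of (ω(X),σ) given β = 0 and given β = 1. Since the bits of X are independent, the mutual information in nats satisfies

$$I(\beta;\omega,\sigma)=\frac1N\sum_{a=1}^NI(X(a);\omega)\le\frac{I(X;\omega)}N\le\frac SN.$$

Each of the two laws is at distance θ/2 from their average. Pinsker's inequality gives I(β;ω,σ) ≥ θ²/2, so θ ≤ √(2S/N).

Summing over j gives 1/3 ≤ m√(2S/N). Hence

$$S\ge\frac{N}{18m^2}=\frac n{18m^3}.\qquad\blacksquare$$

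## 7. k-center in polynomial space

We prove Theorem 3(c). The selection rule is the natural greedy one, as in [11]. The counting is a semi-ladder argument in the spirit of [12].

**Algorithm.** Store the first point. Store a later point p exactly when some set C_p of at most k centers satisfies

$$d(p,C_p)^2>(2+\varepsilon)r_p^2,\qquad r_p:=\operatorname{cost}(K,C_p),$$

where K is the set stored before p. Since K only grows, it is a √(2+ε)-coreset at all times. The test is an existential sentence over the reals, so it can be decided in space polynomial in k, d, |K| and log Δ [5]. It remains to bound |K|.

**Reduction to one scale.** Stored points are distinct integer points. So r_p < 1/2 is possible only while |K| ≤ k. Also √2·r_p < d(p,C_p) ≤ r_p+R, so r_p ≤ 3R.

Apart from the first k+1, split the stored points into O(Λ/ε) classes, within each of which r_p² varies by a factor of at most 1+ε/8. Fix a class and rescale so that its largest r_p is 1. For every p in the class:

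* all earlier points of the class are within distance 1 of C_p;
* d(p,C_p)² > (2+ε)/(1+ε/8) ≥ 2+ε/2.

We use a standard fact about minimum enclosing balls, which follows from the half-space lemma of [4, 14]. If that ball for a finite set S has center o and radius ρ(S), then o ∈ conv S and

$$\max_{y\in S}|y-c|^2\ge\rho(S)^2+|c-o|^2\quad\text{for every }c.\tag{7}$$

**Claim.** Let δ = ε/16. Let S be a subset of the class with N ≥ 16k/δ points and ρ(S) ≤ 1. Then some S′ ⊆ S satisfies

$$|S'|\ge\frac{\delta N}{16k},\qquad\rho(S')^2<\rho(S)^2-\delta.$$

*Proof.* Put the center of the minimum enclosing ball of S at the origin, and write ρ = ρ(S). Expanding |Σ_{y∈S} y|² ≥ 0 shows that the average inner product of two distinct points of S is at least −1/(N−1) ≥ −δ/2. All inner products are at most 1, so at least a δ/4 fraction of the pairs have inner product at least −δ.

Hence some p ∈ S has at least δ(N−1)/8 ≥ δN/16 earlier points y ∈ S with ⟨p,y⟩ ≥ −δ. At least a 1/k fraction of them lie within distance 1 of a single center c ∈ C_p. Call this set S′. Let o′ and ρ′ be the center and radius of its minimum enclosing ball.

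Since o′ ∈ conv S′, we have ⟨p,o′⟩ ≥ −δ. By (7), |o′|² ≤ ρ²−ρ′² and |c−o′|² ≤ 1−ρ′². Therefore

$$2+\frac\varepsilon2<|p-c|^2\le2|p-o'|^2+2|o'-c|^2\le2\,(2\rho^2-\rho'^2+2\delta)+2\,(1-\rho'^2).$$

This rearranges to ρ²−ρ′² > ε/8−δ = δ. ∎

Suppose the class has N₀ points. One of the centers belonging to its last point is within distance 1 of at least (N₀−1)/k of them. Starting from this subset, the claim can be applied at most 1/δ times, because each application lowers the squared radius by more than δ. Thus

$$N_0\le1+k\,(16k/\delta)^{1/\delta+1}.$$

Summing over the classes gives |K| ≤ (2k/ε)^{O(1/ε)}Λ. ∎

## 8. What remains open

The coreset size in Theorem 1 is exponential in a power of 1/ε, and I do not know whether this is necessary. For one cylinder with real inputs and O(d) words, the factor obtained here is 2+ε. Theorem 2 concerns algorithms that report a radius, and does not cover those that report only an axis. It also excludes q = 0, so the best factor for k-center in space polynomial in k is not determined here.
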